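# The exact minimax risk of change-point estimation in nonparametric time series regression

Claude

*Autonomous unpublished manuscript*

**Abstract.** The regression function of a heteroscedastic time series, possibly a nonlinear autoregression, changes at an unknown time. The change is an unknown element of a Sobolev ellipsoid, with norm at least $\kappa_n\to0$. We prove that the minimax mean squared error for the change time is asymptotic to $16\zeta(3)/I_n^2$. The information $I_n$ solves an explicit extremal problem that interpolates between Pinsker's estimation problem and Ermakov's testing problem. One estimator attains this risk without knowing the smoothness, the size of the change or any nuisance function, down to an arbitrarily small power of $\log n$ above the detection boundary. It has a pivotal limit law and yields confidence sets of asymptotically minimax size, even when the change is too small to be estimated.

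## 1. Introduction

Mohr and Selk [1] estimate the time $\tau$ of a fixed change in a nonparametric regression function with error $O_P(1)$; see also [2]. They leave open the limit law, confidence sets, and the rate for autoregressions. Behind these lies a more basic question: how accurately can a change be located when its shape must be learned from the same data?

Previous answers are of two kinds.

**Exact efficiency, for known or finite-dimensional changes.** For a known small shift $\kappa$ in Gaussian noise, the optimal risk is $16\zeta(3)/\kappa^4$ (Ibragimov and Has'minskii [3], Rubin and Song [4]). Ritov [5] obtains efficiency for independent data when the change lies along an unknown but fixed one-dimensional family. Chan, Ng, Yau and Yu [6] prove asymptotic minimaxity of Bayes-type estimators in parametric time series.

**Rates and limit laws, for high- or infinite-dimensional changes.** For Gaussian mean vectors, Korostelev and Lepski [7] and Fischer and Picard [8] find a dimension-free rate and a slower, dimension-dependent one. The latter paper adapts to Sobolev smoothness in the dimension-free regime. Wang and Shao [9] derive a limit law for a U-statistic estimator with independent high-dimensional data. For time series, [10] treats changes in a density, and [11] obtains the rate $\kappa^{-2}$ and limit laws in functional regression. Both require the change to exceed the nonparametric estimation error. Cho and Li [12] obtain near-optimal detection rates in high-dimensional linear regression. Gerber and Polyanskiy [13] find an analogous interpolation between estimation and testing rates in likelihood-free testing.

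We determine the exact minimax risk for a nonparametric change, attain it adaptively, and construct minimax confidence sets. To my knowledge these results are new even for independent observations. The two-regime form of the rate is the one suggested by [7, 8, 13].

## 2. Model and results

We observe $(X_t,Y_t)\in\mathbb R^d\times\mathbb R$ for $1\le t\le n$, where
$$Y_t=m_1(X_t)1\{t\le\tau\}+m_2(X_t)1\{t>\tau\}+\sigma(X_t)\xi_t .$$
The $\xi_t$ are i.i.d. with mean 0, variance 1 and all moments finite. Each $\xi_t$ is independent of $\mathcal F_{t-1}=\sigma(X_1,Y_1,\dots,Y_{t-1},X_t)$. Given the past, $X_{t+1}$ is drawn from a fixed Markov kernel evaluated at $(X_t,Y_t)$. The law of $X_1$ is fixed and arbitrary.

The change takes place on $\mathcal X=[0,1]^d$. Integrals and norms $\|\cdot\|_p$ of functions of $x$ refer to Lebesgue measure on $\mathcal X$. Test functions on $\mathcal X$ are extended by zero.

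Fix a function $m_0$, and let $\mathcal M$ consist of all $m$ with $m=m_0$ off $\mathcal X$ and $\|m-m_0\|_\infty\le1$. Let $P_m$ be the transition kernel of $(X_t)$ under the regression function $m$. We assume the following for some constants $\ell$ and $B$.

**(A1)** For all $m^1,\dots,m^\ell\in\mathcal M$ and all $x$, the restriction of $P_{m^1}\cdots P_{m^\ell}(x,\cdot)$ to $\mathcal X$ has a density with values in $[1/B,B]$.

By Doeblin's theorem, $P_m$ then converges to a stationary law $\pi_m$ at a uniform geometric rate in total variation. Let $f_m$ be the density of $\pi_m$ on $\mathcal X$, and write $f_i=f_{m_i}$.

**(A2)** $\|f_m-f_{m'}\|_p\le B\|m-m'\|_p$ for $m,m'\in\mathcal M$ and $p\in\{2,\infty\}$.

**(A3)** The functions $m_0$, $f_0$ and $\sigma>0$ are continuous on $\mathcal X$.

For i.i.d. or exogenous Markov covariates, (A2) is automatic. Section 7 verifies all three assumptions for Gaussian nonlinear autoregressions $X_t=(Y_{t-1},\dots,Y_{t-d})$ with $m_0,\sigma,1/\sigma$ bounded and continuous.

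### The parameter set

Let $\psi_0=1,\psi_1,\dots$ be the real trigonometric basis of $L^2(\mathcal X)$, ordered by increasing frequency. Expand the standardized change as
$$(m_2-m_1)\sqrt{f_0}/\sigma=\sum_{j\ge0}\theta_j\psi_j .$$
Fix $\alpha\ge1/4$, $L>0$ and a nondegenerate closed interval $S\subset(0,1)$. Sobolev smoothness $\beta$ corresponds to $\alpha=\beta/d$. Let $\kappa=\kappa_n\to0$ and $\eta=\eta_n\to0$, with $\eta\ge\max(\sqrt\kappa,1/\log n)$. The set $\mathcal P_n$ consists of all $(m_1,m_2,\tau)$ such that
$$m_i\in\mathcal M,\quad \|m_i-m_0\|_\infty\le\eta,\quad \tau/n\in S,\quad \sum\theta_j^2\ge\kappa^2,\quad \sum j^{2\alpha}\theta_j^2\le L^2 .$$
Only the standardized change has to be smooth.

Put $\varepsilon^2=1/\tau+1/(n-\tau)$ and define
$$\boxed{\,I=I_n(\tau)=\min\Big\{\sum_j\frac{v_j^2}{v_j+\varepsilon^2}:\ v_j\ge0,\ \sum v_j\ge\kappa^2,\ \sum j^{2\alpha}v_j\le L^2\Big\}.}$$
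Each summand is the energy $v_j$ of a Gaussian coefficient minus the Bayes risk of estimating it at noise level $\varepsilon$. We will see that
$$nI\asymp N:=\min(n\kappa^2,\ n^2\kappa^{4+1/\alpha}).$$

Section 3 defines an estimator $\hat\tau$, a statistic $\hat J$ and probability weights $\hat\nu(k)$. They use none of $\alpha,L,\kappa,\eta,S,m_0,\sigma$ or the covariate kernel.

**Theorem 1 (exact risk).**

(a) If the $\xi_t$ are Gaussian and $N\to\infty$, then
$$\liminf_n\ \inf_{\tilde\tau}\ \sup_{\mathcal P_n}I^2\,E(\tilde\tau-\tau)^2\ge16\zeta(3).$$
Here $\tilde\tau$ may depend on everything except $(m_1,m_2,\tau)$.

(b) If $N\ge(\log n)^c$ for some $c>0$, then, for Gaussian or non-Gaussian noise,
$$\limsup_n\ \sup_{\mathcal P_n}I^2\,E(\hat\tau-\tau)^2\le16\zeta(3).$$

Let $W$ be two-sided standard Brownian motion, and set
$$\nu(x)=\frac{e^{W(x)-|x|/2}}{\int_{\mathbb R} e^{W(y)-|y|/2}dy},\qquad U=\int_{\mathbb R} x\,\nu(x)\,dx .$$
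For $z>0$ put $\mathfrak s(z)=E\,\mathrm{Leb}\{\nu\ge z\}$ and $\chi(z)=4ze^{-4z}K_1(4z)$, where $K_1$ is the modified Bessel function. The function $\chi$ takes every value in $(0,1)$.

**Theorem 2 (optimal inference).** Assume $N\ge(\log n)^c$ for some $c>0$, and let $\hat C=\{k:\hat\nu(k)\ge z\hat J\}$.

(a) Uniformly over $\mathcal P_n$,
$$\hat J(\hat\tau-\tau)\Rightarrow U,\qquad P(\tau\in\hat C)\to\chi(z),\qquad I\,E|\hat C|\le\mathfrak s(z)+o(1).$$

(b) For Gaussian noise, every confidence set $C$ with $\liminf_n\inf_{\mathcal P_n}P(\tau\in C)\ge\chi(z)$ satisfies $\liminf_n\sup_{\mathcal P_n}I\,E|C|\ge\mathfrak s(z)$.

**Corollary 3 (three phases).** Let the noise be Gaussian. Put $\kappa_{\rm est}=n^{-\alpha/(2\alpha+1)}$ and $\kappa_{\rm test}=n^{-2\alpha/(4\alpha+1)}$.

1. We have $I\sim\kappa^2$, so that not knowing the change costs nothing, if and only if $\kappa/\kappa_{\rm est}\to\infty$.
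2. If $\kappa_{\rm test}\ll\kappa\ll\kappa_{\rm est}$, then
$$I\sim\frac{2(2\alpha+1)}{(4\alpha+1)^{1+1/(2\alpha)}}\;L^{-1/\alpha}\;\frac{\tau(n-\tau)}{n}\;\kappa^{4+1/\alpha}.$$
3. If $\kappa=O(\kappa_{\rm test})$, the minimax mean squared error is of order $n^2$.

**Scope.** Our dependence and moment conditions are stronger than those of [1]. When $N\to\infty$ more slowly than every power of $\log n$, only the lower bound is proved. The results are asymptotic, and the procedure is not tuned for small samples. Fixed changes are easier and are treated in Section 7.

## 3. The estimator

For $\lambda\in(0,1]$ and $D,\alpha>0$ define
$$a_j=\lambda\big(1-(j/D)^{2\alpha}\big)_+,\qquad w_j=1-\sqrt{1-a_j}.\tag{1}$$
Thus $a_j=2w_j-w_j^2$ and $a_j/2\le w_j\le a_j$. At $\lambda=1$ these are Pinsker's weights [14]. As $\lambda\to0$ they become proportional to Ermakov's testing weights [15].

Let $\mathcal W$ be the family of weights (1) whose three parameters lie in $\{e^{i/\log n}:i\in\mathbb Z\}\cap[1/n,n]$. It has $O(\log^6n)$ members. Put $M=\lceil\log\log n\rceil$ and $b=\lfloor n/M\rfloor$.

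**Pilot.** Divide $\mathcal X$ into $M^d$ equal cubes and use the observations $t\le b$. On each cube, let $\hat m$ be the mean of the responses. Let $\hat q$ be $M^d/b$ times the sum of their squared deviations from that mean. Put $R_t=Y_t-\hat m(X_t)$, $\phi_j=\psi_j/\sqrt{\hat q}$ and $V(u)=\int u^2\hat q$.

**One pass on a window $(t_1,t_2]$.** The training and validation intervals are
$$T_1=(2b,t_1-3b],\quad T_2=(t_2+3b,n],\qquad T_1'=(t_1-2b,t_1-b],\quad T_2'=(t_2+b,t_2+2b].$$

1. *Train.* Let $\hat\theta_j$ be the mean of $\phi_j(X_t)R_t$ over $T_2$ minus its mean over $T_1$. For $w\in\mathcal W$ put $h_w=\sum_jw_j\hat\theta_j\phi_j$.

2. *Clip.* For each nonzero $h_w$, start from $u=h_w/\|h_w\|_\infty$. Repeatedly replace $u$ by $2u$ clipped to $[-1,1]$, stopping as soon as $V(u)\ge\frac14\int|u|\hat q$. Let $\mathcal U$ contain all the functions $u$ encountered.

3. *Select.* Let $\hat\mu_i(u)$ be the mean of $u(X_t)R_t$ over $T_i'$, and put $\hat\mu=\hat\mu_2-\hat\mu_1$. Choose $\hat u\in\mathcal U$ to maximize $\hat\Psi=\hat\mu_+^2/(V+\hat\mu_+)$.

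4. *Locate.* With all quantities evaluated at $\hat u$, put $\hat J=\hat\mu^2/V$ and
$$\Lambda(k)=-\frac{\hat\mu}{V}\sum_{t_1<t\le k}\Big(\hat u(X_t)R_t-\frac{\hat\mu_1+\hat\mu_2}2\Big),\qquad t_1\le k\le t_2.$$
Output $\hat J$, the probability weights $\hat\nu(k)\propto e^{\Lambda(k)}$, and $\hat\tau=\sum_kk\,\hat\nu(k)$.

If a step is undefined, output the point mass at $\lfloor n/2\rfloor$ and $\hat J=1$.

**Two passes.** Run a pass on $(6b,n-4b]$. Round its estimate and add an independent uniform integer from $[-b,b]$, obtaining $t^*$. The final output is that of a pass on $(t^*-3b,t^*+3b]$.

The random shift makes the second window asymptotically independent of the data. Averaging $\hat\tau$ over the shift gives a nonrandomized estimator with no larger risk.

## 4. Preliminaries

Constants may depend on the fixed model ingredients and on moment orders. They do not depend on $n$ or on the point of $\mathcal P_n$.

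### The extremal problem

**Lemma 4.** There are $\lambda\in(0,1)$ and $D>1$ such that the weights (1) and $v_j=\varepsilon^2w_j/(1-w_j)$ satisfy $\sum v_j=\kappa^2$, $\sum j^{2\alpha}v_j=L^2$ and
$$I=\sum w_jv_j=\lambda(\kappa^2-L^2D^{-2\alpha})-\varepsilon^2\sum w_j^2.\tag{2}$$
For every other $(\lambda,D)$, the last expression is at most $I$. Moreover,
$$I\asymp\lambda\kappa^2\asymp \frac Nn,\qquad \varepsilon^2\sum w_j\asymp D^{-2\alpha},\qquad \frac{\lambda^2D}n\asymp\varepsilon^2\sum w_j^2\le I,\qquad \max_jj^{2\alpha}v_j\lesssim\frac1D.\tag{3}$$
Finally, $D\gtrsim n^{1/(2\alpha+1)}$, and $D=o(n)$ if $N\to\infty$.

*Proof.* For $v\ge0$ we have $v^2/(v+\varepsilon^2)\ge(2w-w^2)v-\varepsilon^2w^2$, with equality at $w=v/(v+\varepsilon^2)$. Summing and using $a_j\ge\lambda(1-j^{2\alpha}D^{-2\alpha})$ shows that the last expression in (2) is always at most $I$.

For each $\lambda\in(0,1)$, the equation $\sum j^{2\alpha}v_j=L^2$ has a unique solution $D(\lambda)>1$, which is continuous in $\lambda$. Along this curve $v_0\to\infty$ as $\lambda\to1$. Also $\sum v_j\to0$ as $\lambda\to0$, because each $v_j\to0$ and the constraint controls the tails. So some $\lambda$ gives $\sum v_j=\kappa^2$. All the inequalities are then equalities, which proves (2).

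For $j<D$ we have $1-w_j\ge(j/D)^\alpha$, and hence $j^{2\alpha}v_j\le\lambda\varepsilon^2D^{2\alpha}$. Summing gives $D\gtrsim n^{1/(2\alpha+1)}$. The indices in $[D/4,D/2]$ give a matching lower bound on the sum, so $\lambda\varepsilon^2D^{2\alpha+1}\asymp1$. The last three claims in (3) follow.

Since $v_j$ decreases, at least half of its mass lies on $j\le D/2$, where $w_j\asymp\lambda$. Hence $I\asymp\lambda\kappa^2$. There are now two cases.

- If $\lambda\le1/2$, then $\kappa^2\asymp\varepsilon^2\sum w_j\asymp D^{-2\alpha}$. Thus $\lambda\asymp n\kappa^{2+1/\alpha}$ and $nI\asymp n^2D^{-4\alpha-1}$.
- If $\lambda>1/2$, then $D^{2\alpha+1}\asymp n$. Since $\kappa^2\ge L^2D^{-2\alpha}$, we get $n\kappa^{2+1/\alpha}\gtrsim1$.

In both cases $nI\asymp N$. Since $\alpha\ge1/4$, in both cases $N\to\infty$ implies $D=o(n)$. ∎

Part 1 of Corollary 3 follows from these two cases and $\kappa^2-I=\varepsilon^2\sum w_j\asymp D^{-2\alpha}$. In part 2 we have $\lambda\to0$, so $v_j\sim\varepsilon^2a_j/2$ and $I\sim\varepsilon^{-2}\sum v_j^2$. Riemann sums give
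$$D^{2\alpha}\sim(4\alpha+1)\frac{L^2}{\kappa^2},\qquad \sum v_j^2\sim\frac{2(2\alpha+1)}{4\alpha+1}\frac{\kappa^4}D,$$
which is the stated formula.

### Three probabilistic lemmas

In these lemmas the initial state is arbitrary.

**Lemma 5.** Suppose the regression function is $m\in\mathcal M$ throughout. For a bounded test function $g$, $i\in\{0,1,2\}$ and $p\ge2$,
$$\Big\|\max_{j\le k}\Big|\sum_{t\le j}\Big(g(X_t)\xi_t^i-E\xi_1^i\int gf_m\Big)\Big|\Big\|_{L^p}\lesssim\sqrt k\,\|g\|_2+\|g\|_\infty .$$

*Proof.* Write $P=P_m$ and $\tilde g=\sum_{l\ge0}(P^lg-\pi_mg)$. By (A1), $\sup|P^\ell g|\le B\|g\|_2$. Geometric ergodicity then gives $|\tilde g|\le\sum_{l<\ell}|P^lg|+C\|g\|_2$.

Up to a boundary term $O(\|g\|_\infty)$, our sum is a combination of two martingales. Their increments are $g(X_t)(\xi_t^i-E\xi_1^i)$ and $\tilde g(X_{t+1})-P\tilde g(X_t)$. Put $F=g^2+P\tilde g^2$. The conditional second and $p$th absolute moments of these increments are $O(F(X_t))$ and $O(\|g\|_\infty^{p-2}F(X_t))$. By Jensen's inequality and (A1),
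$$F\lesssim\|g\|_\infty^2,\qquad P^\ell F\lesssim\|g\|_2^2 .$$

We use two Burkholder–Rosenthal inequalities [16]. First, adapted variables $A_t\in[0,A]$ satisfy $\|\sum A_t\|_{L^q}\lesssim\|\sum E_{t-1}A_t\|_{L^q}+A$ for $q\ge1$. Applied to each residue class modulo $\ell$, this gives
$$\Big\|\sum_{t\le k}F(X_t)\Big\|_{L^{p/2}}\lesssim k\|g\|_2^2+\|g\|_\infty^2 .$$
Second, martingale differences satisfy $E\max_j|\sum_{t\le j}d_t|^p\lesssim E(\sum E_{t-1}d_t^2)^{p/2}+\sum E|d_t|^p$. Together these prove the claim. ∎

**Lemma 6.** Suppose the regression function stays within $\eta$ of $m_0$ and changes at most once. Let $\|h_n\|_\infty\to0$, $J_n\to0$ and $J_n^{-1}\int h_n^2f_0\to\rho\in[0,\infty)$. Then, locally uniformly in $x\ge0$,
$$\sum_{t\le x/J_n}h_n^2(X_t)\xrightarrow{P}\rho x,\qquad\sum_{t\le x/J_n}h_n(X_t)\xi_t\Rightarrow W(\rho x).$$

*Proof.* For the first claim, use (A2) and apply Lemma 5 to $h_n^2$ on each side of the change. The second follows from the martingale functional central limit theorem. Its Lindeberg condition holds because $\|h_n\|_\infty\to0$. ∎

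**Lemma 7.** Let all regression functions lie in $\mathcal M$. Let $\varphi$ be a finite vector of test functions with $\|\varphi_j\|_\infty\le C$ and $\|y^\top\varphi\|_2\le C|y|$ for all vectors $y$. Let $0\preceq\Sigma\preceq\Gamma$ with $\Gamma$ diagonal, and let $|c_t|\le C$ be deterministic. Put $A_{st}=c_sc_t\varphi(X_s)^\top\Sigma\varphi(X_t)$ for $s,t\le k$. Then
$$E(\xi^\top A\xi-\operatorname{tr}A)^2+E|A\xi|^2\lesssim k(\operatorname{tr}\Gamma)^2+k^2\operatorname{tr}\Gamma^2 .$$

*Proof.* We always have $|A_{st}|\lesssim\operatorname{tr}\Gamma$. Conditioning on $\mathcal F_{t-\ell-1}$ and using (A1) gives
$$E\Big(\sum_{\ell<s<t-\ell}A_{st}\xi_s\Big)^2\lesssim E\Big|\Sigma\sum_{\ell<s<t-\ell}c_s\xi_s\varphi(X_s)\Big|^2\lesssim k\operatorname{tr}\Sigma^2\le k\operatorname{tr}\Gamma^2 .$$
In the same way, $EA_{st}^2\lesssim\operatorname{tr}\Gamma^2$ for $\ell<s<t-\ell$. For each $t$, only $O(1)$ indices $s\le t$ are excluded.

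Hence $H_t=\sum_{s<t}A_{st}\xi_s$ satisfies $EH_t^2\lesssim(\operatorname{tr}\Gamma)^2+k\operatorname{tr}\Gamma^2$. The sum $H_t'=\sum_{s\ge t}A_{st}\xi_s$ is a martingale sum, so $\sum_tEH_t'^2=\sum_{s\ge t}EA_{st}^2$ obeys the claimed bound. Finally, $(A\xi)_t=H_t+H_t'$, and
$$\xi^\top A\xi-\operatorname{tr}A=\sum_t\big(A_{tt}(\xi_t^2-1)+2\xi_tH_t\big)$$
is also a martingale sum. ∎

### The limit experiment

Let $Z(x)=e^{W(x)-|x|/2}$. By the Cameron–Martin formula, tilting by $Z(x)$ turns the law of $Z$ into that of $Z(\cdot-x)/Z(-x)$. For a nonnegative functional $F$, therefore, $E[\nu(x)F(\nu(x+\cdot))]=E[\nu(-x)F(\nu)]$. Integrating over $x$ gives
$$E\int F(\nu(x+\cdot))\,\nu(x)\,dx=EF(\nu).\tag{4}$$

Rubin and Song [4] proved that $EU^2=16\zeta(3)$. By Dufresne's identity [17], $\int Z$ has the law of $2/E_1+2/E_2$ with independent standard exponentials $E_i$. Consequently
$$P(\nu(0)\ge z)=e^{-4z}\int_0^\infty e^{-y-4z^2/y}\,dy=\chi(z).$$
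Write $\operatorname{Var}(\nu)$ for the variance of the density $\nu$. Then (4) gives $\mathrm{Leb}\{\nu=z\}=0$ almost surely, and
$$E\operatorname{Var}(\nu)=16\zeta(3),\qquad E\int\min(z,\nu)=z\,\mathfrak s(z)+1-\chi(z).\tag{5}$$

## 5. Proof of Theorems 1(b) and 2(a)

Take any sequence of points of $\mathcal P_n$. Call an event *overwhelming* if its complement has probability $O(N^{-A})$ for every $A$. The normalized losses are $O(N^2)$, so such complements may be ignored.

First consider one pass on a deterministic window with $6b\le t_1\le\tau-b$ and $\tau+b\le t_2\le n-4b$. Call the window *short* if $t_2-t_1=o(n)$.

The six intervals used are separated by gaps of length $b$. At a total variation cost $O(e^{-cb})$, we may treat them as independent, with each interval after the pilot started from the appropriate stationary law.

### Step 1: the pilot

Apply Lemma 5 on each small cube and use (A2) and (A3). On an overwhelming event,
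$$\|\hat m-m_0\|_\infty+\|\hat q-\sigma^2f_0\|_\infty\le o(1),$$
with a deterministic right-hand side. Condition on such a pilot, and define
$$\mu_i(u)=\int u(m_i-\hat m)f_i,\quad \mu=\mu_2-\mu_1,\quad r=\frac{\mu_+}V,\quad J=\frac{\mu_+^2}V,\quad \Psi=\frac J{1+r}.$$
Then $\mu(u)=\int u\,\delta\,\hat q$, where
$$\delta=\big[(m_2-m_1)f_2+(m_1-\hat m)(f_2-f_1)\big]/\hat q .$$
The second term accounts for the change in the covariate distribution.

Put $\Delta=\|\delta\|_\infty$ and $\theta_j^*=\mu(\phi_j)$. By (A2) and Parseval's identity,
$$\Delta=O(\eta),\qquad|\theta^*-\theta|=o(|\theta|).\tag{6}$$

### Step 2: one candidate carries information $I$

Round the parameters of Lemma 4 down to the grid. This decreases each $a_j$ by $o(\lambda)$, uniformly in $j$. In this step $w$ and $a$ denote the rounded weights, and $h=h_w$. By (6), (2) and (3),
$$G:=\sum a_j\theta_j^{*2}-\varepsilon^2\sum w_j^2\ \ge\ \lambda\big((1-o(1))|\theta|^2-L^2D^{-2\alpha}\big)-\varepsilon^2\sum w_j^2\ \ge\ (1-o(1))I .$$
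The quantity $Q=\sum w_j\theta_j^{*2}$ satisfies $G/2\le Q\le G+I$, so $Q\asymp G$.

Put $e=\hat\theta-\theta^*$. For $i=1,2$, the function $\sum w_j^i\theta_j^*\phi_j$ has $L^2$ norm $O(\sqrt Q)$ and supremum norm $O(\sqrt{nQ})$. Lemma 5 therefore gives
$$\Big\|\sum w_j^i\theta_j^*e_j\Big\|_{L^p}\lesssim\frac{QM}{\sqrt N},\qquad\|e_j\|_{L^p}^2\lesssim\frac1{\min_i|T_i|}.\tag{7}$$

Since $M=N^{o(1)}$, the event $\mathcal E=\{\mu(h)\ge Q/2\}$ is overwhelming. Applying Minkowski's inequality to $V(h)=\sum w_j^2\hat\theta_j^2$ yields
$$\big\|1_{\mathcal E}\,I/J(h)\big\|_{L^p}\lesssim n/\min_i|T_i| .\tag{8}$$
The right side is $O(M)$, so $J(h)\ge N^{3/4}/n$ is overwhelming. For short windows the right side is $O(1)$.

For short windows we claim in addition that
$$J(h)\ge(1-o_P(1))I.\tag{9}$$
Write $e=e'+e''$, where $e'$ is the contribution of the noise $\sigma(X_t)\xi_t$. Because $\|m_i-\hat m\|_\infty\to0$, Lemma 5 gives $E\sum w_j^2e_j''^2=o(I)$.

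To treat $e'$, apply Lemma 7 with $\varphi=\sigma\phi$ and $\Sigma=\Gamma=\operatorname{diag}(w_j^2)$. Take $c_t=(-1)^in/|T_i|$ on $T_i$ and $c_t=0$ elsewhere. The resulting statement in probability transfers from the original model to the decoupled one. It reads
$$\sum w_j^2e_j'^2=n^{-2}\operatorname{tr}A+O_P\big(\lambda^2Dn^{-3/2}+\lambda^2\sqrt D/n\big).$$
The error is $o_P(I)$ by (3). Since $\int\sigma^2\phi_j^2f_i\to1$ uniformly in $j$, Lemma 5 gives $n^{-2}\operatorname{tr}A=(1+o_P(1))\varepsilon^2\sum w_j^2$. Together with (7), this shows
$$J(h)\ge2\mu(h)-V(h)=\sum a_j\theta_j^{*2}+2\sum(w_j-w_j^2)\theta_j^*e_j-\sum w_j^2e_j^2=(1+o_P(1))G,$$
which proves (9).

### Step 3: clipping loses no information

Suppose the clipping loop does not stop at $u$, and let $u'$ be its successor. Then
$$\int_{|u|>1/2}|u|\hat q\le2V(u)<\tfrac12\int|u|\hat q,$$
so $\int|u'|\hat q\ge\frac32\int|u|\hat q$. Initially $\int|u|\hat q\ge V(u)\gtrsim1/n$, and the integral is always $O(1)$. Each loop therefore has $O(\log n)$ steps, and $|\mathcal U|=O(\log^7n)$.

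The last function in a loop has $r\le4\Delta$, by the stopping rule. In the norm of $L^2(\hat q)$,
$$J(u)=\|\delta\|^2-\min_{y\ge0}\|yu-\delta\|^2,$$
and the minimum is attained at $y=r(u)$. Suppose $r=r(u)>4\Delta$. Then $(r/2)u'$ is $ru$ clipped at the level $r/2>\Delta$, so it is pointwise at least as close to $\delta$. Thus $J(u')\ge J(u)$.

It follows that $J^*=\max_{\mathcal U}J$ is attained at a function with $r\le4\Delta$. Hence
$$\max_{\mathcal U}\Psi\ge J^*/(1+4\Delta),\qquad J^*\ge J(h).\tag{10}$$

### Step 4: selection

Let $\omega=\sqrt N/n$. We have $|\mathcal U|\le N^C$ and $b\omega=N^{1/2-o(1)}$. By Lemma 5 and a union bound, the following event is overwhelming:
$$|\hat\mu_i(u)-\mu_i(u)|\le\sqrt{V(u)\omega}+\omega\qquad\text{for all }u\in\mathcal U,\ i=1,2.\tag{11}$$

The map $y\mapsto y_+/\sqrt{V+y_+}$ is nondecreasing and subadditive. Thus (11) implies $|\hat\Psi^{1/2}-\Psi^{1/2}|\le4\sqrt\omega$ on $\mathcal U$. Since $J^*\ge N^{1/4}\omega$, (10) gives $\Psi(\hat u)\ge(1-o(1))J^*$.

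Now use $\Psi=J/(1+r)\le\min(J,\mu_+)$ and (11) again. At $u=\hat u$ we obtain
$$J\ge(1-o(1))J(h),\qquad r=o(1),\qquad\hat\mu_i-\mu_i=o(\mu),\qquad\hat J\sim J.\tag{12}$$
These bounds hold uniformly on an overwhelming event determined by the data outside the window. On that event we also have $J\lesssim\Delta^2\to0$ and $bJ\to\infty$.

### Step 5: localization

Condition on outside data in this event, and put $x=J(k-\tau)$. Let $\mathcal S(x)$ be the sum of $r(\hat u(X_t)R_t-\mu_i)$ over the times between $\tau$ and $k$, multiplied by $-\operatorname{sign}(x)$. Here $i$ is the regime of those times. By (12), uniformly in $k$,
$$\Lambda(k)-\Lambda(\tau)=(1+o(1))\,\mathcal S(x)-(1+o(1))\,|x|/2 .$$

Apply Lemma 6 to $r\hat u\sigma$, and Lemma 5 to the negligible remainder $r\hat u(m_i-\hat m)$. The displayed process then converges in law to $W(x)-|x|/2$, locally uniformly.

It remains to control the tails. For $y\ge1$, Lemma 5 gives $\|\max_{|x|\le y}|\mathcal S(x)|\|_{L^p}\lesssim\sqrt y$. Define
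$$\Xi=1\vee\sup\{|x|:|\mathcal S(x)|>|x|/8\},\qquad\Omega=\max_{|x|\le1}|\Lambda(k)-\Lambda(\tau)| .$$
Summing over dyadic shells gives $P(\Xi>y)\lesssim y^{-p/2}$. So all moments of $\Xi$ and $\Omega$ are bounded.

We have $J\sum_ke^{\Lambda(k)-\Lambda(\tau)}\ge e^{-\Omega}$, while $\Lambda(k)-\Lambda(\tau)\le-|x|/4$ for $|x|>\Xi$. Therefore
$$\sum_{k:\,|x|>y}|x|\,\hat\nu(k)\le Ce^{\Omega-y/8}\qquad\text{for }y\ge\Xi.\tag{13}$$
Taking $y=\Xi+8\Omega$ gives $J|\hat\tau-\tau|\le\Xi+8\Omega+C$. Also $J|\hat C|\le J/(z\hat J)$ is bounded.

Local convergence, (13) and uniform integrability now give, conditionally,
$$\hat J(\hat\tau-\tau)\Rightarrow U,\quad J^2E(\hat\tau-\tau)^2\to16\zeta(3),\quad P(\tau\in\hat C)\to\chi(z),\quad J\,E|\hat C|\to\mathfrak s(z).$$
These limits hold along every sequence of outside data in the good event, and hence uniformly on it.

For a short window, (8), (9) and (12) show that on the good event $I/J$ has bounded moments and is at most $1+o_P(1)$. This proves all the assertions for deterministic short windows.

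### Step 6: the random window

In the first pass, $J\ge N^{3/4}/(2n)$ on an overwhelming event, and $J|\hat\tau-\tau|$ has bounded moments there. So on an overwhelming event the error of that pass is at most $n/\sqrt N=o(b)$.

On this event, the conditional law of $t^*$ given the data is within $o(1)$ in total variation of the uniform law on $[\tau-b,\tau+b]$. This transfers the limit law and the coverage from deterministic windows.

The same conditional law puts mass at most $1/(2b+1)$ on each point of a deterministic interval $[\tau-b-o(b),\tau+b+o(b)]$, and no mass elsewhere. Expected losses are therefore at most $1+o(1)$ times their maximum over deterministic short windows, plus $o(1)$. ∎

## 6. Proof of the lower bounds

We show that, under a suitable prior, the observations near $\tau$ behave as though the change were known and equal to its posterior mean given the distant observations. That posterior mean has expected squared norm at most $(1+o(1))I$.

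Fix $s$ in the interior of $S$. Put $\tau_0=\lfloor ns\rfloor$ and $I=I_n(\tau_0)$. In this section $\phi_j=\psi_j/\sqrt{f_0}$. Let $K=K_n\to\infty$ slowly enough for the limits below. This is possible because $N\to\infty$ and $n^{1/(2\alpha+1)}\lesssim D=o(n)$.

### Step 1: the prior

Apply Lemma 4 with $\kappa'=(1+1/K)\kappa$ and $L'=(1-1/K)L$. Denote the resulting objects by $\lambda,D,w,v,I'$. By the inequality in that lemma, and since $L'^2D^{-2\alpha}\le\kappa'^2$,
$$I\ge I'-\lambda(\kappa'^2-\kappa^2)-\lambda(L^2-L'^2)D^{-2\alpha}=(1-O(1/K))\,I' .$$

Let $\mathcal B=\{j:v_j>K\varepsilon^2\}$, which is an initial segment of the indices. For $j\notin\mathcal B$, draw independent $\theta_j\sim\mathcal N(0,v_j)$. If $\mathcal B$ is nonempty, set $\theta_0=(\sum_{\mathcal B}v_j)^{1/2}$ and set the other coordinates in $\mathcal B$ to zero.

Let $\Gamma$ be the diagonal covariance matrix of $\theta$. Off $\mathcal B$ we have $v_j\le(K+1)\varepsilon^2w_j$. Thus (2) and (3) give
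$$\operatorname{tr}\Gamma^2\lesssim KI/n,\qquad\operatorname{tr}\Gamma\lesssim\min(\kappa^2,KD^{-2\alpha})\le\kappa\sqrt K\,D^{-\alpha}.\tag{14}$$

Fix $H>0$. Independently of $\theta$, draw $\tau$ uniformly from the integers in $[\tau_0,\tau_0+H/I]$. Let the regression function at time $t$ be
$$m_0+c_t\,\sigma\,\theta^\top\phi,\qquad c_t=s-1\{t\le\tau\}.$$
The standardized change then has coefficients $\theta$.

This prior puts mass $1-o(1)$ on $\mathcal P_n$. Indeed, $|\theta|^2$ has mean $\kappa'^2$ and variance $O(K\kappa^4/N)$. The sum $\sum j^{2\alpha}\theta_j^2$ has mean at most $L'^2$ and variance $O(1/D)$. Chebyshev's inequality handles both constraints.

For the supremum norm, Bernstein's inequality bounds the trigonometric polynomial $\theta^\top\psi$ by twice its maximum modulus on a grid of $O(D)$ points. The Gaussian maximal inequality and (14) then give
$$E\|\theta^\top\phi\|_\infty\lesssim\kappa+\sqrt{\operatorname{tr}\Gamma\,\log D}=o(\sqrt\kappa)=o(\eta).\tag{15}$$

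We may restrict estimators and confidence sets to the range of $\tau$. The normalized losses are then bounded for fixed $H$, and $I_n(\tau)\sim I$. So it suffices to bound Bayes risks, and we may alter the model by $o(1)$ in total variation.

### Step 2: decoupling

Take the window $(\tau_0,\tau_0+k]$ with $k=\lceil K/I\rceil=o(n)$. On buffers of length $\lceil1/\eta\rceil$ on both sides of it, replace the regression function by $m_0$. For parameters in $\mathcal P_n$, the Kullback–Leibler cost is $O(\eta)$.

The buffers separate three stretches of data. Given these stretches, including their initial and final states, the law of the buffers is free of $(\theta,\tau)$. By sufficiency we may discard the buffers.

By (A1), at a further cost $o(1)$ we may start the second and third stretches independently from $\pi_{m_0}$. Let $\mathcal O$ denote the two outer stretches. Their law involves neither $\tau$ nor $H$. Given $\theta$, they are independent of $\tau$ and the window.

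### Step 3: what the outer data reveal

Even for an autoregression, the log-likelihood of $\mathcal O$ is quadratic in $\theta$. Its Hessian is $-\mathsf G$, where
$$\mathsf G=\sum_{t\text{ outer}}c_t^2\phi(X_t)\phi(X_t)^\top .$$
The posterior is therefore $\mathcal N(\bar\theta,\Sigma)$. On the random coordinates, $\Sigma=(\Gamma^{-1}+\mathsf G)^{-1}\preceq\Gamma$, with both matrices restricted to those coordinates.

We always have $\mathsf G_{jj}\lesssim n$. Together with Lemma 5, (A2) and (15), this gives, uniformly in $j$,
$$E\mathsf G_{jj}=(1+o(1))\,n\big(s(1-s)^2+(1-s)s^2\big)=(1+o(1))\,\varepsilon^{-2}.$$

For a random coordinate, $\Sigma_{jj}\ge(v_j^{-1}+\mathsf G_{jj})^{-1}$. By Jensen's inequality,
$$E\bar\theta_j^2=v_j-E\Sigma_{jj}\le\frac{v_j^2}{v_j+1/E\mathsf G_{jj}}=(1+o(1))\frac{v_j^2}{v_j+\varepsilon^2}.$$
On $\mathcal B$ we have $v_j\le(1+1/K)v_j^2/(v_j+\varepsilon^2)$. Summing over $j$, and applying Jensen's inequality to (15), we obtain
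$$E|\bar\theta|^2\le(1+o(1))I,\qquad E\|\bar\theta^\top\phi\|_\infty=o(\eta).\tag{16}$$

### Step 4: the rest of the change is invisible in the window

Let $\mathbb Q_{\theta,\tau}$ be the law of the window. Given $(\mathcal O,\tau)$, its actual law is the mixture of $\mathbb Q_{\theta,\tau}$ over $\theta\sim\mathcal N(\bar\theta,\Sigma)$. By Gaussian integration, the density of this mixture with respect to $\mathbb Q_{\bar\theta,\tau}$ is
$$\mathcal L=\det(\mathrm{Id}+A)^{-1/2}\exp\big(\tfrac12\xi^\top A(\mathrm{Id}+A)^{-1}\xi\big).$$
Here $\xi$ is the vector of innovations under $\mathbb Q_{\bar\theta,\tau}$, and $A$ is the matrix of Lemma 7 with $\varphi=\phi$. Since $A\succeq0$,
$$2\log\mathcal L\ge\xi^\top A\xi-\operatorname{tr}A-|A\xi|^2 .$$

By (16), Lemma 7 applies for a set of $\mathcal O$ of probability $1-o(1)$. By (14), its bound is
$$k(\operatorname{tr}\Gamma)^2+k^2\operatorname{tr}\Gamma^2\lesssim k(D+k)\operatorname{tr}\Gamma^2\lesssim K^2(D+k)/n\to0 .$$
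Hence the total variation distance $E_{\mathbb Q_{\bar\theta,\tau}}(1-\mathcal L)_+$ tends to zero, uniformly in $\tau$. We may therefore assume that, given $(\mathcal O,\tau)$, the window has law $\mathbb Q_{\bar\theta,\tau}$.

### Step 5: the Bayes risk

By (16), every subsequence has a further subsequence along which $|\bar\theta|^2/I\Rightarrow\rho$, with $E\rho\le1$. The law of $\rho$ does not depend on $H$.

Put $h=\bar\theta^\top\phi$, so that $\int h^2f_0=|\bar\theta|^2$. The log-likelihood ratio of a candidate change time against the true one is the sum of $\pm h(X_t)\xi_t-h^2(X_t)/2$ over the times between them.

Apply Lemma 6 conditionally on $(\mathcal O,\tau)$. The posterior density of the change time, centred at $\tau$ and rescaled by $I$, converges in law to
$$\nu_H(x)\propto e^{W(\rho x)-\rho|x|/2}\,1\{-H\Upsilon\le x\le H(1-\Upsilon)\}.$$
Here $\Upsilon$ is uniform on $(0,1)$, and $\Upsilon,\rho,W$ are independent. The normalized Bayes risk therefore tends to $E\operatorname{Var}(\nu_H)$.

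As $H\to\infty$, $\operatorname{Var}(\nu_H)\to\rho^{-2}\operatorname{Var}(\nu)$ almost surely, the limit being infinite if $\rho=0$. Fatou's lemma, (5) and Jensen's inequality give, along the subsequence,
$$\liminf_n\ \inf_{\tilde\tau}\ \sup_{\mathcal P_n}I^2E(\tilde\tau-\tau)^2\ge16\zeta(3)\,E\rho^{-2}\ge16\zeta(3).\tag{17}$$
This proves Theorem 1(a). ∎

**Proof of Theorem 2(b).** Theorem 1(b) and (17) force $E\rho^{-2}\le1$. Since $E\rho\le1$, strict convexity gives $\rho=1$ almost surely.

Consider the loss $zI|C|+1\{\tau\notin C\}$. Its Bayes rule includes exactly the points of posterior mass at least $zI$. Its Bayes risk therefore tends to $E\int\min(z,\nu_H)$. By Fatou's lemma and (5), the lower limit of this as $H\to\infty$ is at least $z\,\mathfrak s(z)+1-\chi(z)$. Noncoverage contributes at most $1-\chi(z)+o(1)$, which proves the claim. ∎

**Proof of Corollary 3, part 3.** Suppose that along a subsequence the minimax risk is $n^2\gamma_n^2$ with $\gamma_n\to0$. Increase $\kappa$ so that $N\to\infty$ but $N\gamma_n\to0$ and $N\le\log n$. This shrinks $\mathcal P_n$ and preserves $\eta\ge\sqrt\kappa$. The resulting risk bound contradicts Theorem 1(a). The upper bound $n^2$ is trivial. ∎

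## 7. Autoregressions and fixed changes

**Verification of (A1)–(A3).** Let $X_t=(Y_{t-1},\dots,Y_{t-d})$ with Gaussian noise, and let $m_0,\sigma,1/\sigma$ be bounded and continuous. The $d$-step transition density is a product of $d$ Gaussian densities. It is bounded above everywhere and bounded below on $\mathcal X$. This gives (A1) with $\ell=d$, and dominated convergence gives (A3).

For (A2), write
$$\pi_m-\pi_{m'}=(\pi_m-\pi_{m'})P_m^d+\pi_{m'}(P_m^d-P_{m'}^d).$$
By Doeblin's contraction, the density of the first term is bounded by a constant times
$$\|\pi_m-\pi_{m'}\|_{TV}\lesssim\|\pi_{m'}(P_m-P_{m'})\|_{TV}\lesssim\|m-m'\|_1 .$$
For the second term, telescope the product of Gaussian densities and use that the marginals of $\pi_{m'}$ have bounded densities. Its density at $(y_d,\dots,y_1)\in\mathcal X$ is bounded in absolute value by
$$C\sum_{i=0}^{d-1}\int_{[0,1]^{d-i}}|m-m'|(y_i,\dots,y_1,x)\,dx .$$
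By Jensen's inequality, each summand has $L^p$ norm at most $\|m-m'\|_p$. This proves (A2).

**Fixed changes.** Finally we return to the setting of [1], where $m_1\ne m_2$ do not depend on $n$. Put
$$l_t=1\{X_t\in\mathcal X\}\,\frac{(Y_t-m_2(X_t))^2-(Y_t-m_1(X_t))^2}{2\sigma^2(X_t)} .$$
Let $\tau^{\rm or}$ be the mean of the weights proportional to $\exp\sum_{t\le k}l_t$, $0\le k\le n$. For Gaussian noise this is the Bayes estimator with $m_1,m_2,\sigma$ known.

Define $\check\tau$ in the same way from estimates. Use the cube-wise means and variances of the first $b$ observations for $m_1$ and $\sigma^2$, and the cube-wise means of the last $b$ for $m_2$.

**Proposition 8.** Assume (A1) and $\tau/n\in S$. Let $m_1\ne m_2$ in $\mathcal M$ and $\sigma>0$ be fixed and continuous on $\mathcal X$. Then $\check\tau-\tau^{\rm or}\to0$ in probability, and
$$\check\tau-\tau\Rightarrow\frac{\sum_{k\in\mathbb Z}k\,e^{\Lambda_k}}{\sum_{k\in\mathbb Z}e^{\Lambda_k}} .$$
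Here $\Lambda_0=0$ and $\Lambda_k-\Lambda_{k-1}=l_k$, computed for the two-sided process that is stationary under $m_1$ up to time 0 and follows $m_2$ afterwards. In particular, $\check\tau/n$ converges at rate $1/n$, also for autoregressions.

*Proof.* The stationary mean of $l_t$ is positive before the change and negative after it. By Lemma 5 and summation over dyadic shells, the oracle log-weight at $\tau+k$, relative to that at $\tau$, is at most $O_P(1)-c|k|$, uniformly in $k$.

The three estimates are uniformly consistent by Lemma 5. They therefore change each $l_t$ by at most $o_P(1)(1+\xi_t^2)$, with a common $o_P(1)$ factor. By the strong law of large numbers, the relative log-weights change by $o_P(1)|k|$, uniformly in $k$.

By (A1), every fixed stretch around $\tau$ converges in total variation to the corresponding stretch of the two-sided process. The exponential tail bound lets us pass to the limit in both sums. ∎

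## References

1. M. Mohr and L. Selk. Estimating change points in nonparametric time series regression models. arXiv:1909.07178.
2. Q. Yang, Y. Li and Y. Zhang. Change point detection for nonparametric regression under strongly mixing process. arXiv:1910.14330.
3. I. A. Ibragimov and R. Z. Has'minskii. *Statistical Estimation: Asymptotic Theory.* Springer, 1981.
4. H. Rubin and K.-S. Song. Exact computation of the asymptotic efficiency of maximum likelihood estimators of a discontinuous signal in a Gaussian white noise. *Ann. Statist.* 23 (1995).
5. Y. Ritov. Asymptotic efficient estimation of the change point with unknown distributions. *Ann. Statist.* 18 (1990).
6. N. H. Chan, W. L. Ng, C. Y. Yau and H. Yu. Optimal change-point estimation in time series. *Ann. Statist.* 49 (2021).
7. A. Korostelev and O. Lepski. On a multi-channel change-point problem. *Math. Methods Statist.* 17 (2008).
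8. A. Fischer and D. Picard. On change-point estimation under Sobolev sparsity. *Electron. J. Stat.* 14 (2020).
9. R. Wang and X. Shao. Dating the break in high-dimensional data. arXiv:2002.04115.
10. C. M. Madrid Padilla, H. Xu, D. Wang, O. H. Madrid Padilla and Y. Yu. Change point detection and inference in multivariable nonparametric models under mixing conditions. arXiv:2301.11491.
11. S. Kumar, H. Xu, H. Cho and D. Wang. Estimation and inference for change points in functional regression time series. arXiv:2405.05459.
12. H. Cho and H. Li. Covariance scanning for adaptively optimal change point detection in high-dimensional linear models. arXiv:2507.02552.
13. P. R. Gerber and Y. Polyanskiy. Likelihood-free hypothesis testing. arXiv:2211.01126.
14. M. S. Pinsker. Optimal filtering of square-integrable signals in Gaussian noise. *Probl. Inf. Transm.* 16 (1980).
15. M. S. Ermakov. Minimax detection of a signal in a Gaussian white noise. *Theory Probab. Appl.* 35 (1990).
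16. D. L. Burkholder. Distribution function inequalities for martingales. *Ann. Probab.* 1 (1973).
17. D. Dufresne. The distribution of a perpetuity, with applications to risk theory and pension funding. *Scand. Actuar. J.* (1990).
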